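\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\LZ}{\mathcal{Z}}
\newcommand{\LD}{\mathcal{D}}
\newcommand{\LX}{\mathcal{X}}
\newcommand{\Sol}{\mathsf{S}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\tb}{\tilde{\mathfrak{b}}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bth}{\boldsymbol{\theta}}
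\newcommand{\Zch}{\LZ_{\mathrm{ch}}}
\newcommand{\Zrad}[1]{\LZ_{#1\textnormal{-rad}}}

\begin{document}
\title{A short proof of the classification of commutation relation\\ for multi-radial SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang and Wu proved that the radial BPZ system in $n$ variables has a $2^n$-dimensional solution space, and computed the dimension of every eigenspace of the rotation operator. Their computation passes through multiple SLE and a case analysis of Jordan blocks. We give a direct proof. After subtracting a multiple of the Ward identity, the BPZ system becomes an explicit Knizhnik--Zamolodchikov system on $(\C^2)^{\otimes n}$. The rotation operator is then bidiagonal on each irreducible $\mathfrak{sl}_2$-module, and one formula gives the generic and the degenerate dimensions. For $\kappa\le4$, we also obtain a positive basis and its realization by multiple SLE from a single recursion, which inserts one chord at a time.
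\end{abstract}

\tableofcontents

\section{Introduction}

Schramm--Loewner evolution (SLE)~\cite{Sch00} describes a conformally invariant random interface. When several interfaces are present, their joint law should not depend on the order in which they are explored. Dub\'edat~\cite{Dub07} showed that this requirement forces the drifts of the driving functions to be logarithmic derivatives of one partition function, which solves the Belavin--Polyakov--Zamolodchikov (BPZ) equations. In the disc with a marked interior point, rotation invariance adds a Ward identity. Locally commuting radial SLEs thus correspond to the positive solutions of a linear system.

Krusell, Wang and Wu~\cite{KWW24} treated two curves. For more curves, Feng and Wu~\cite{FW24} built solutions from multi-chordal SLE, and Zhang~\cite{Zha25} built solutions from Coulomb gas integrals. The complete classification is due to Huang and Wu~\cite{HW26}. Chen, Huang and Wu~\cite{CHW26} then solved the chordal problem, using a first-order system of Knizhnik--Zamolodchikov (KZ) type.

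In this article we reprove the two main theorems of~\cite{HW26}, stated below as Theorems~\ref{thm::dimension} and~\ref{thm::ward}, over their full range of parameters. No result of~\cite{HW26} or~\cite{CHW26} is used in the proofs.

\subsection{Radial BPZ system}

Let $\LX_n=\{\bth\in\R^n:\theta_1<\cdots<\theta_n<\theta_1+2\pi\}$, a convex open set. Write $z_j=\ee^{\ii\theta_j}$ and $c_{j\ell}=\cot\frac{\theta_j-\theta_\ell}{2}$. For $\kappa>0$ and $\lambda\in\R$, the radial BPZ system is
\begin{equation}\label{eqn::BPZ}
\LD_j\LZ=\frac{\lambda}{\kappa}\LZ\quad(1\le j\le n),\qquad\text{where }\
\LD_j=\frac{\kappa}{2}\partial_j^2-\sum_{\ell\ne j}\Big(c_{j\ell}\,\partial_\ell+\frac{6-\kappa}{4\kappa}(1+c_{j\ell}^2)\Big).
\end{equation}
We denote by $\Sol_n^{(\lambda)}$ the space of its real $C^2$ solutions on $\LX_n$.

\begin{theorem}\label{thm::dimension}
For all $n\ge2$, $\kappa>0$ and $\lambda\in\R$, we have $\dim\Sol_n^{(\lambda)}=2^n$. Suppose in addition that $\kappa\in(0,4]$ and that
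\begin{equation}\label{eqn::range}
\lambda>0\ \text{ if $n$ is odd},\qquad \lambda>-\tfrac32\ \text{ if $n$ is even}.
\end{equation}
Then $\Sol_n^{(\lambda)}$ has a basis of positive functions, each of which has a global realization by multiple $\SLE_\kappa$.
\end{theorem}

A global realization is a measure on families of complete curves, with total mass $\LZ$, whose initial segments form the commuting SLEs encoded by $\LZ$. The precise definition is in Section~\ref{subsec::realization}.

As in~\cite{HW26}, our measures consist of chords together with a multi-radial SLE, and we build them by a cascade in the manner of~\cite{KL07,PW19}. The proof in~\cite{HW26} treats two families separately. It uses pure partition functions, boundary perturbation for multi-chordal and multi-radial SLE, the results of~\cite{FW24}, and collision asymptotics. We use one recursion on sign sequences, and we need boundary perturbation only for a single curve. Finiteness comes from a monotonicity formula and a one-point estimate, and linear independence comes from the topology of the curves.

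\subsection{Conformal Ward identity}

For $\nu\in\R$, let $\Sol_n^{(\lambda;\nu)}$ be the space of those $\LZ\in\Sol_n^{(\lambda)}$ for which
\begin{equation}\label{eqn::Ward}
\sum_{j=1}^n\partial_j\LZ=\frac{\nu}{\kappa}\LZ .
\end{equation}
Set $I_n=\{p\in\{0,\ldots,n\}:p\equiv n \bmod 2\}$. Set $\nu_0=0$, and $\nu_p=p\sqrt{2\lambda+p^2-1}$ for $p\ge1$ with $p^2\ge1-2\lambda$.

\begin{theorem}\label{thm::ward}
Let $n\ge2$, $\kappa>0$ and $\lambda,\nu\in\R$. If $p$ is the smallest element of $I_n$ such that
\begin{equation}\label{eqn::admissible}
\nu^2=p^2(2\lambda+p^2-1),
\end{equation}
then $\dim\Sol_n^{(\lambda;\nu)}=\binom{n}{(n-p)/2}$. If there is no such $p$, then $\Sol_n^{(\lambda;\nu)}=\{0\}$. Under~\eqref{eqn::range}, we also have
\begin{equation}\label{eqn::decomposition}
\Sol_n^{(\lambda)}=\bigoplus_{\nu\in\{\pm\nu_p:\,p\in I_n\}}\Sol_n^{(\lambda;\nu)} .
\end{equation}
\end{theorem}

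For $p\ge1$, the right side of~\eqref{eqn::admissible} increases strictly with $p$ once it is nonnegative, so at most one positive $p$ qualifies. For odd $n$, the theorem therefore gives dimension $\binom{n}{(n-p)/2}$ at $\nu=\pm\nu_p$ whenever $p^2\ge1-2\lambda$. For even $n$, it gives this dimension when $p\ge2$ and $p^2>1-2\lambda$, and it gives $\binom{n}{n/2}$ at $\nu=0$ for every $\lambda$. This is the list in~\cite[Theorem~1.2]{HW26}.

In~\cite{HW26}, the matrix of the rotation operator is defined by a recursion. Its spectrum is found from the SLE construction for $\kappa\le4$ and $\lambda>0$, and then extended algebraically. The degenerate odd and even cases each require a further argument. Our observation is that one should impose the Ward identity first. Subtracting a multiple of~\eqref{eqn::Ward} from each BPZ equation gives a different system, which is equivalent to a rational KZ system in $z_1,\ldots,z_n$ with one extra pole at the origin. In this system the Ward identity reads
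\[
\Big(E+\tfrac14(H^2-aH+\ii\nu)\Big)u=0,\qquad a^2=1-2\lambda+2\ii\nu,
\]
where $E$ and $H$ are the usual $\mathfrak{sl}_2$ operators on $(\C^2)^{\otimes n}$. Theorem~\ref{thm::ward} can be read off from this equation.

The closest earlier argument is that of~\cite{CHW26}, where a KZ system and $\mathfrak{sl}_2$ theory are applied to the chordal equations. The passage from KZ to scalar equations is much older. It appears in the work of Matsuo~\cite{Mat92} and Cherednik~\cite{Che94} on Calogero--Sutherland systems, and in the Drinfeld--Sokolov reduction of KZ to BPZ~\cite{FGPP93}; see also~\cite{Irr26}. Our residue at the origin comes from such a reduction applied to a Verma module, although the proof does not need this. The upper bound by square-free derivatives and the idea of continuation in $\lambda$ are taken from~\cite{HW26}. Square-free derivatives play the same role for Muirhead's system in~\cite{HNTT13}.

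\paragraph*{Outline.}
Section~\ref{sec::analysis} proves all the dimension formulas and uses no probability. Section~\ref{sec::preliminaries} states the facts about SLE that we need. Section~\ref{sec::positive} constructs the positive basis.

\section{Analysis on the solution space}\label{sec::analysis}

Throughout this section, $\kappa>0$ and $\bth^0\in\LX_n$ are fixed. The equations~\eqref{eqn::BPZ} and~\eqref{eqn::Ward} have real coefficients, so we may count complex solutions over $\C$ instead of real solutions over $\R$.

\subsection{Upper bound on the dimension}

For a smooth function $\psi$, let $J\psi=\big((\prod_{j\in S}\partial_j)\psi\big)_{S\subset\{1,\ldots,n\}}$ be its vector of square-free derivatives.

\begin{lemma}\label{lem::upper}
Consider a system $\partial_j^2\psi=\sum_\ell\alpha_{j\ell}\partial_\ell\psi+\beta_j\psi$, $1\le j\le n$, with smooth complex coefficients on $\LX_n$. Every $C^2$ solution is smooth and satisfies $\partial_jJ\psi=A_jJ\psi$, where the entries of $A_j$ are fixed polynomials in the coefficients and their derivatives. The map $\psi\mapsto J\psi(\bth^0)$ is injective on solutions, so they form a space of dimension at most $2^n$.
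\end{lemma}

\begin{proof}
The sum of the equations is elliptic, so $\psi$ is smooth. A derivative that is not square-free contains some $\partial_j^2$. The $j$th equation and the Leibniz rule express it through derivatives of lower order. By induction on the order, every derivative is a combination of square-free ones, which gives $A_j$. Thus $J\psi$ solves a linear ODE along each segment from $\bth^0$, and it is determined by $J\psi(\bth^0)$.
\end{proof}

\subsection{A first-order system}

Set
\[
\Delta=\prod_{j<\ell}|z_j-z_\ell|^{2/\kappa},\qquad \delta_j=\frac{\kappa}{4\ii}\partial_j,\qquad w_{j\ell}=\frac{z_j}{z_j-z_\ell}.
\]
Then $w_{j\ell}+w_{\ell j}=1$ and $c_{j\ell}=\ii(2w_{j\ell}-1)$. We will use the addition formula
\begin{equation}\label{eqn::cot}
\cot(x-y)\,(\cot y-\cot x)=1+\cot x\cot y .
\end{equation}

\begin{lemma}\label{lem::gauge}
Choose $a\in\C$ with $a^2=1-2\lambda+2\ii\nu$. The function $\LZ=\Delta\psi$ satisfies both~\eqref{eqn::BPZ} and~\eqref{eqn::Ward} if and only if $\psi$ satisfies both
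\begin{align}
&\Big(\delta_j-\frac n4\Big)^2\psi+\sum_{\ell\ne j}w_{j\ell}(\delta_j-\delta_\ell)\psi=\frac{a^2}{16}\psi\qquad(1\le j\le n),\label{eqn::modified}\\
&\Big(\sum_j\delta_j+\frac{\ii\nu}{4}\Big)\psi=0.\label{eqn::Ward_psi}
\end{align}
\end{lemma}

\begin{proof}
Let $C_j=\sum_{\ell\ne j}c_{j\ell}=\kappa\,\partial_j\log\Delta$. By~\eqref{eqn::cot}, we have $\sum_{\ell\ne j}c_{j\ell}C_\ell=\frac12C_j^2-\frac32\sum_{\ell\ne j}c_{j\ell}^2+\binom{n-1}{2}$. Hence
\[
\frac{\kappa\,\LD_j\Delta}{\Delta}=\frac12C_j^2-\sum_{\ell\ne j}c_{j\ell}C_\ell-\frac32\sum_{\ell\ne j}(1+c_{j\ell}^2)=\frac{1-n^2}{2}.
\]
So~\eqref{eqn::BPZ} reads $\frac{\kappa^2}{2}\partial_j^2\psi+\kappa\sum_{\ell\ne j}c_{j\ell}(\partial_j-\partial_\ell)\psi=\frac12(2\lambda+n^2-1)\psi$, that is,
\[
\delta_j^2\psi+\sum_{\ell\ne j}w_{j\ell}(\delta_j-\delta_\ell)\psi-\frac n2\delta_j\psi+\frac12\sum_\ell\delta_\ell\psi+\frac{2\lambda+n^2-1}{16}\psi=0 .
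\]
Since $\Delta$ is rotation invariant, \eqref{eqn::Ward} is the same as~\eqref{eqn::Ward_psi}. Subtracting half of~\eqref{eqn::Ward_psi} from the last display gives~\eqref{eqn::modified}.
\end{proof}

We now solve~\eqref{eqn::modified} on its own. Write the vectors of $V=(\C^2)^{\otimes n}$ as $u=(u_S)_{S\subset\{1,\ldots,n\}}$. The standard generators of $\mathfrak{sl}_2$ act on the $j$th factor by
\[
(e_ju)_S=\one\{j\notin S\}\,u_{S\cup\{j\}},\qquad (f_ju)_S=\one\{j\in S\}\,u_{S\setminus\{j\}},\qquad (h_ju)_S=(-1)^{\one\{j\in S\}}u_S .
\]
Let $E,F,H$ be their sums over $j$. The exchange of the factors $j$ and $\ell$ is
\begin{equation}\label{eqn::swap}
P_{j\ell}=\tfrac12(1+h_jh_\ell)+e_jf_\ell+f_je_\ell .
\end{equation}
Consider the KZ system for $u:\LX_n\to V$,
\begin{equation}\label{eqn::KZ}
\delta_ju=G_ju,\qquad G_j=X_j+\sum_{\ell\ne j}w_{j\ell}(P_{j\ell}-1),\qquad X_j=\frac n4-\frac a4h_j+e_j-\sum_{\ell\ne j}f_\ell e_j .
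\end{equation}

\begin{lemma}\label{lem::flat}
For every $v\in V$, the system~\eqref{eqn::KZ} has exactly one solution on $\LX_n$ with $u(\bth^0)=v$.
\end{lemma}

\begin{proof}
By the Frobenius theorem, it suffices to check that $\delta_iG_j=\delta_jG_i$ and $[G_i,G_j]=0$ for $i\ne j$. The first identity holds because $\delta_iw_{ji}=\frac\kappa4z_iz_j/(z_i-z_j)^2$ is symmetric in $i$ and $j$.

For the second, note that $P_{ij}X_j=X_iP_{ij}$, and that $X_i$ commutes with $P_{jk}$ when $i\notin\{j,k\}$. Also $[P_{ik},P_{ij}]=[P_{ij},P_{jk}]=-[P_{ik},P_{jk}]$. Using $w_{ij}+w_{ji}=1$, we get
\[
[G_i,G_j]=[X_i,X_j]+(X_i-X_j)P_{ij}+\sum_{k\ne i,j}(w_{ij}w_{jk}-w_{ik}w_{jk}+w_{ik}w_{ji})[P_{ij},P_{jk}].
\]
Each coefficient in the sum is a multiple of $(z_i-z_k)-(z_i-z_j)-(z_j-z_k)=0$.

Since $f_je_j=\frac12(1-h_j)$, we can write $X_j=\frac{n+2}{4}+\alpha h_j+(1-F)e_j$ with $\alpha=-\frac{a+2}{4}$. The relations $[h_i,F]=-2f_i$ and $[e_i,F]=h_i$ give
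\[
[X_i,X_j]=2\alpha(f_ie_j-e_if_j)+(1-F)(e_ih_j-h_ie_j).
\]
On the other hand, \eqref{eqn::swap} gives $(h_i-h_j)P_{ij}=2(e_if_j-f_ie_j)$ and $(e_i-e_j)P_{ij}=h_ie_j-e_ih_j$. Therefore $(X_i-X_j)P_{ij}=-[X_i,X_j]$, and $[G_i,G_j]=0$.
\end{proof}

\begin{lemma}\label{lem::iso}
The map $u\mapsto u_\emptyset$ is an isomorphism from the solutions of~\eqref{eqn::KZ} onto the solutions of~\eqref{eqn::modified}.
\end{lemma}

\begin{proof}
The components $\emptyset$ and $\{j\}$ of the $j$th equation in~\eqref{eqn::KZ} are
\[
\Big(\delta_j-\frac n4+\frac a4\Big)u_\emptyset=u_{\{j\}},\qquad
\Big(\delta_j-\frac n4-\frac a4\Big)u_{\{j\}}=\sum_{\ell\ne j}w_{j\ell}(u_{\{\ell\}}-u_{\{j\}}).
\]
Substituting the first into the second gives~\eqref{eqn::modified} for $\psi=u_\emptyset$. For $j\notin S$, the component $S$ of the $j$th equation expresses $u_{S\cup\{j\}}$ through $\delta_ju_S$ and the $u_T$ with $|T|=|S|$. By induction on $|S|$, the map is injective. Its source has dimension $2^n$ by Lemma~\ref{lem::flat}. Its target has dimension at most $2^n$ by Lemma~\ref{lem::upper}.
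\end{proof}

\subsection{Decomposition of the solution space}

\begin{lemma}\label{lem::sl2}
Let $q$ be a polynomial. If $p$ is the smallest element of $I_n$ with $q(p)q(-p)=0$, then the kernel of $E+q(H)$ on $V$ has dimension $\binom{n}{(n-p)/2}$. If there is no such $p$, the kernel is trivial.
\end{lemma}

\begin{proof}
Decompose $V$ into irreducible $\mathfrak{sl}_2$-modules. A summand of highest weight $d\in I_n$ has a basis $v_{-d},v_{-d+2},\ldots,v_d$ with $Hv_m=mv_m$ and $Ev_m=v_{m+2}$, where $v_{d+2}=0$. In this basis $E+q(H)$ is bidiagonal, with off-diagonal entries $1$ and determinant $\prod_mq(m)$. Its kernel is therefore a line if $p$ exists and $d\ge p$, and is trivial otherwise. The summands with $d\ge p$ are those containing the weight $p$. Their number is $\dim\ker(H-p)=\binom{n}{(n-p)/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::ward}]
Summing~\eqref{eqn::swap} gives $\sum_{j<\ell}(P_{j\ell}-1)=\sum_{j\ne\ell}f_\ell e_j-\frac14(n^2-H^2)$. Since $w_{j\ell}+w_{\ell j}=1$, it follows that
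\[
\sum_jG_j+\frac{\ii\nu}{4}=E+q(H),\qquad q(m)=\frac14(m^2-am+\ii\nu).
\]
Let $u$ solve~\eqref{eqn::KZ}. The matrices $G_j$ are rotation invariant, so
\[
\tilde u:=\Big(\sum_j\delta_j+\frac{\ii\nu}{4}\Big)u=(E+q(H))u
\]
also solves~\eqref{eqn::KZ}. The function $u_\emptyset$ satisfies~\eqref{eqn::Ward_psi} exactly when $\tilde u_\emptyset\equiv0$. By Lemmas~\ref{lem::flat} and~\ref{lem::iso}, this is equivalent to $\tilde u(\bth^0)=0$. Together with Lemma~\ref{lem::gauge}, we obtain
\[
\dim\Sol_n^{(\lambda;\nu)}=\dim\ker(E+q(H)).
\]
Since
\[
16\,q(p)q(-p)=(p^2+\ii\nu)^2-a^2p^2=p^2(2\lambda+p^2-1)-\nu^2,
\]
the dimension formula follows from Lemma~\ref{lem::sl2}.

Under~\eqref{eqn::range}, the numbers $\nu_p$ with $p\in I_n\setminus\{0\}$ are positive and distinct. The spaces on the right of~\eqref{eqn::decomposition} belong to distinct eigenvalues of $\sum_j\partial_j$, so their sum is direct. Their dimensions add up to $\sum_{k=0}^n\binom nk=2^n$. By Lemma~\ref{lem::upper}, they fill $\Sol_n^{(\lambda)}$.
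\end{proof}

\subsection{Lower bound on the dimension}

\begin{lemma}\label{lem::lower}
For every $\lambda\in\R$, the map $\LZ\mapsto J\LZ(\bth^0)$ is a bijection from $\Sol_n^{(\lambda)}$ onto $\R^{2^n}$.
\end{lemma}

\begin{proof}
The map is injective by Lemma~\ref{lem::upper}. For $\lambda>0$ it is surjective, because we have just seen that $\dim\Sol_n^{(\lambda)}=2^n$.

The matrices $A_j(\bth,\lambda)$ that Lemma~\ref{lem::upper} attaches to~\eqref{eqn::BPZ} are real-analytic on $\LX_n\times\R$. Fix $v^0\in\R^{2^n}$, solve
\[
\dot v(t)=\sum_j(\theta_j-\theta_j^0)\,A_j\big(\bth^0+t(\bth-\bth^0),\lambda\big)\,v(t),\qquad v(0)=v^0,
\]
and set $\LZ_\lambda(\bth)=v_\emptyset(1)$. This function is real-analytic in $(\bth,\lambda)$. For $\lambda>0$, it is the element of $\Sol_n^{(\lambda)}$ whose image is $v^0$. So the identities $\LD_j\LZ_\lambda=\frac\lambda\kappa\LZ_\lambda$ and $J\LZ_\lambda(\bth^0)=v^0$ hold for $\lambda>0$. By analyticity, they hold for all $\lambda\in\R$.
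\end{proof}

This proves the dimension statement of Theorem~\ref{thm::dimension}.

\section{Preliminaries on SLE}\label{sec::preliminaries}

From now on,
\[
\kappa\in(0,4],\qquad\fb=\frac{6-\kappa}{2\kappa},\qquad\tb=\frac{(6-\kappa)(\kappa-2)}{8\kappa},\qquad\fc=\frac{(6-\kappa)(3\kappa-8)}{2\kappa}.
\]

\subsection{Radial Loewner chain and global realization}\label{subsec::realization}

\paragraph*{Conformal maps.}
Let $K$ be a disjoint union of slits and crosscuts of the unit disc $\U$, avoiding $0$. Let $g_K$ map the component of $\U\setminus K$ containing $0$ conformally onto $\U$, with $g_K(0)=0$ and $g_K'(0)>0$. At points $z=\ee^{\ii\theta}\notin K$ on the boundary of this component, set $\phi_K(\theta)=\theta+\arg(g_K(z)/z)$, using the branch that vanishes at $z=0$. When curves are removed one after another, the maps $g_K$ compose, and so do the maps $\phi_K$.

Set $\Zch(\theta,\theta')=|\ee^{\ii\theta}-\ee^{\ii\theta'}|^{-2\fb}$. The boundary Poisson kernel decreases when the domain shrinks, which means that
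\begin{equation}\label{eqn::Poisson}
\phi_K'(\theta)^{\fb}\phi_K'(\theta')^{\fb}\,\Zch(\phi_K(\theta),\phi_K(\theta'))\le\Zch(\theta,\theta').
\end{equation}

\paragraph*{Radial Loewner chain.}
Let $\gamma$ be a simple curve from $z_j$, and write $g_t,\phi_t$ for the maps attached to $\gamma_{[0,t]}$. Parameterize it so that $g_t'(0)=\ee^t$. Its driving function $\xi$ starts at $\theta_j$ and satisfies
\begin{equation}\label{eqn::Loewner}
\partial_t\phi_t=\cot\frac{\phi_t-\xi_t}{2},\qquad\partial_t\log\phi_t'=-\frac12\Big(1+\cot^2\frac{\phi_t-\xi_t}{2}\Big).
\end{equation}
Let $\bth_t$ have $j$th coordinate $\xi_t$ and other coordinates $\phi_t(\theta_\ell)$, and set
\[
N_t=\ee^{-\lambda t/\kappa}\prod_{\ell\ne j}\phi_t'(\theta_\ell)^{\fb}.
\]
We write $\sP_{\theta}$ for the law of radial $\SLE_\kappa$, which is driven by $\theta+\sqrt\kappa B_t$. This curve is simple and does not return to $\partial\U$.

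\paragraph*{Global realization.}
A \emph{configuration} on $\bth\in\LX_n$ is a family of simple curves, each joining some $z_j$ to another marked point $z_\ell$ or to $0$. Every $z_j$ is an endpoint of exactly one curve. Apart from their endpoints, the curves are disjoint and lie in $\U\setminus\{0\}$. We denote by $\gamma^j$ the curve started from $z_j$, and by $T^j\in(0,\infty]$ its lifetime in the above parameterization.

A \emph{$\lambda$-realization} of $\LZ:\LX_n\to(0,\infty)$ is a measurable family of measures $\sM_{\bth}$ on configurations, with total mass $\LZ(\bth)$, that has the following property. For every $j$ and every stopping time $\tau$ of $\gamma^j$,
\begin{equation}\label{eqn::realization}
\one\{\tau<T^j\}\,\sM_{\bth}(\ud\gamma,\ud\omega)=\one\{\tau<\infty\}\,N_\tau\,\sP_{\theta_j}(\ud\gamma)\,\sM_{\bth_\tau}(\ud\omega).
\end{equation}
Here $\gamma=\gamma^j_{[0,\tau]}$, and $\omega$ is the image under $g_\tau$ of the rest of the configuration.

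In other words, the probability measures $\sM_{\bth}/\LZ(\bth)$ have the domain Markov property, and $\gamma^j$ is radial SLE weighted by $N_t\LZ(\bth_t)$. If $\LZ$ solves~\eqref{eqn::BPZ}, Girsanov's theorem shows that $\gamma^j$ is driven by $\ud\xi_t=\sqrt\kappa\,\ud B_t+\kappa\,\partial_j\log\LZ(\bth_t)\,\ud t$ throughout its lifetime. This is the meaning of global realization in Theorem~\ref{thm::dimension}.

\subsection{Chordal and multi-radial SLE}

We use four known facts.

\paragraph*{Chordal SLE.}
Let $\sQ_{\theta,\theta'}$ be $\Zch(\theta,\theta')$ times the law of chordal $\SLE_\kappa$ in $\U$ from $\ee^{\ii\theta}$ to $\ee^{\ii\theta'}$. This curve is reversible~\cite{Zha08}, and in the radial parameterization it is radial $\SLE_\kappa(\kappa-6)$~\cite{SW05}. Thus $\sQ$ is a $\kappa\tb$-realization of $\Zch$.

\paragraph*{One-point estimate.}
A chordal $\SLE_\kappa$ curve $\eta$ in $\U$ comes within distance $r$ of $0$ with probability at most $Cr^{1-\kappa/8}$, where $C$ depends only on $\kappa$~\cite[Proposition~4]{Bef08}. Since $1\le g_\eta'(0)\le1/\operatorname{dist}(0,\eta)$, this gives
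\begin{equation}\label{eqn::moment}
\sE\big[g_\eta'(0)^s\big]\le C_s<\infty\quad\text{for every }s<1-\kappa/8,\ \text{uniformly in the endpoints.}
\end{equation}

\paragraph*{Multi-radial SLE with spiral.}
For $p\ge1$ and $\mu\in\R$, let
\[
\Zrad{p}^{(\mu)}(\bth)=\prod_{1\le j<\ell\le p}|z_j-z_\ell|^{2/\kappa}\exp\Big(\frac\mu\kappa\sum_{j=1}^p\theta_j\Big).
\]
The $p$-radial $\SLE_\kappa^\mu$ of~\cite{HPW25}, which for $\mu=0$ is the process of~\cite{HL21}, is a conformal Markov family of $p$ simple curves that end at $0$ and are otherwise disjoint. Each curve is radial SLE weighted by $N_t\Zrad{p}^{(\mu)}(\bth_t)$, with $\lambda=\frac12(\mu^2+1-p^2)$. Thus its law, multiplied by $\Zrad{p}^{(\mu)}$, is a $\lambda$-realization of $\Zrad{p}^{(\mu)}$.

\paragraph*{Boundary perturbation for one curve.}
Let $\gamma$ be a slit from $\ee^{\ii\theta}$, and let $\eta$ be a crosscut between two other points $\ee^{\ii\vartheta}$ and $\ee^{\ii\vartheta'}$. Write $\tilde\gamma=g_\eta(\gamma)$ and $\tilde\eta=g_\gamma(\eta)$. Set
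\[
L(\gamma,\eta)=\one\{\gamma\cap\eta=\emptyset\}\exp\Big(\frac\fc2\fm(\gamma,\eta)\Big),
\]
where $\fm(\gamma,\eta)$ is the Brownian loop measure of the loops in $\U$ that hit both curves. For fixed $\gamma$, we have~\cite{LSW03,Law09}
\begin{equation}\label{eqn::bp_chordal}
\phi_\gamma'(\vartheta)^{\fb}\phi_\gamma'(\vartheta')^{\fb}\,\sQ_{\phi_\gamma(\vartheta),\phi_\gamma(\vartheta')}(\ud\tilde\eta)=L(\gamma,\eta)\,\sQ_{\vartheta,\vartheta'}(\ud\eta).
\end{equation}
Now fix $\eta$ not separating $\ee^{\ii\theta}$ from $0$, and stop $\gamma$ at a stopping time $\tau$. On $\{\tau<\infty\}$, we have (see~\cite{Law09} and~\cite[Section~3.1]{KWW24})
\begin{equation}\label{eqn::bp_radial}
g_\eta'(0)^{\tb}\phi_\eta'(\theta)^{\fb}\,\sP_{\phi_\eta(\theta)}(\ud\tilde\gamma)=L(\gamma,\eta)\,g_{\tilde\eta}'(0)^{\tb}\phi_{\tilde\eta}'(\xi_\tau)^{\fb}\,\sP_\theta(\ud\gamma).
\end{equation}

\section{Positive solutions to radial BPZ system}\label{sec::positive}

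Assume~\eqref{eqn::range}. Then $\mu_p:=\sqrt{2\lambda+p^2-1}$ is positive for $p\in I_n\setminus\{0\}$, and $\chi:=\tb-\lambda/\kappa$ satisfies $\chi<1-\kappa/8$. Set
\[
W_K(\bth)=g_K'(0)^{\chi}\prod_\ell\phi_K'(\theta_\ell)^{\fb}.
\]

\subsection{Inserting one chord}

To each sign sequence $\sigma\in\{\pm\}^m$ with $m\in I_n$, we attach a family of measures $\sM^\sigma_{\bth}$, $\bth\in\LX_m$. Its total mass is denoted by $\LZ_\sigma(\bth)$. Indices are cyclic, with $\theta_{m+1}=\theta_1+2\pi$.
\begin{itemize}
\item If $\sigma$ is empty, $\sM^\sigma$ is the unit mass on the empty configuration.
\item If $\sigma$ is constant with sign $\pm$, then $\sM^\sigma$ is the multi-radial realization of $\Zrad{m}^{(\pm\mu_m)}$.
\item Otherwise, let $k=k(\sigma)$ be the first index with $(\sigma_k,\sigma_{k+1})=(+,-)$. A hat will denote deletion of the entries $k$ and $k+1$. Let $\sQ^k_{\bth}$ be the restriction of $\sQ_{\theta_k,\theta_{k+1}}$ to the curves that have $0$ on their left. It has positive mass, and these curves do not separate the other marked points from $0$. Define $\sM^\sigma_{\bth}$ as the image of
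\begin{equation}\label{eqn::insertion}
\sQ^k_{\bth}(\ud\eta)\;W_\eta(\hat\bth)\;\sM^{\hat\sigma}_{\phi_\eta(\hat\bth)}(\ud\omega)
\end{equation}
under the map $(\eta,\omega)\mapsto\eta\cup g_\eta^{-1}(\omega)$.
\end{itemize}
In the last case,
\begin{equation}\label{eqn::mass}
\LZ_\sigma(\bth)=\int W_\eta(\hat\bth)\,\LZ_{\hat\sigma}(\phi_\eta(\hat\bth))\,\sQ^k_{\bth}(\ud\eta).
\end{equation}

\begin{proposition}\label{prop::basis}
The $2^n$ functions $\LZ_\sigma$, $\sigma\in\{\pm\}^n$, are positive, linearly independent solutions of~\eqref{eqn::BPZ}, and $\sM^\sigma$ is a $\lambda$-realization of $\LZ_\sigma$. If $\sum_j\sigma_j=\pm p$, then $\LZ_\sigma$ satisfies~\eqref{eqn::Ward} with $\nu=\pm\nu_p$.
\end{proposition}

We prove the proposition in four lemmas.

\begin{lemma}\label{lem::finite}
Each $\LZ_\sigma$ is positive, finite and continuous.
\end{lemma}

\begin{proof}
Positivity follows from~\eqref{eqn::mass} by induction. Repeated deletion removes some pairs of indices and leaves a constant sequence of some length $p\ge0$. Let $R$ be the function attached to that sequence, regarded as a function of the $p$ surviving angles. For a chord $\eta$ that does not separate these points from $0$, put $R^\eta=W_\eta\cdot(R\circ\phi_\eta)$, with $W_\eta$ evaluated at the same $p$ angles.

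Suppose that $p\ge1$, so that $R=\Zrad{p}^{(\mu)}$ with $\mu^2=2\lambda+p^2-1$. Run the Loewner chain along $\eta$, and write $c_\ell=\cot\frac{\phi_t(\theta_\ell)-\xi_t}{2}$ for the surviving indices $\ell$. By~\eqref{eqn::Loewner} and~\eqref{eqn::cot},
\begin{align*}
\kappa\,\frac{\ud}{\ud t}\log R^{\eta_{[0,t]}}
&=\kappa\chi-\frac{6-\kappa}{4}\sum_\ell(1+c_\ell^2)+\mu\sum_\ell c_\ell-\sum_{i<\ell}(1+c_ic_\ell)\\
&=-\frac{(4-\kappa)^2}{8}-\frac12\Big(\mu-\sum_\ell c_\ell\Big)^2-\frac{4-\kappa}{4}\sum_\ell(1+c_\ell^2)\ \le\ 0 .
\end{align*}
Letting $t$ increase to the lifetime of $\eta$, Carath\'eodory convergence gives $R^\eta\le R$. If $p=0$, then $R=1$ and $R^\eta=g_\eta'(0)^\chi$, and we use~\eqref{eqn::moment}. In both cases there are $r>1$ and $C<\infty$, independent of the marked points, such that
\begin{equation}\label{eqn::Lr}
\int(R^\eta/R)^r\,\sQ^k_{\bth}(\ud\eta)\le C\,\Zch(\theta_k,\theta_{k+1}).
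\end{equation}

We now show by induction that $\LZ_\sigma$ is continuous and that
\[
\LZ_\sigma\le C_\sigma\,R\prod_{\text{deleted pairs }\{i,\ell\}}\Zch(\theta_i,\theta_\ell).
\]
By the bound for $\hat\sigma$ and~\eqref{eqn::Poisson}, the integrand in~\eqref{eqn::mass} is at most $C_{\hat\sigma}R^\eta\prod\Zch$, where the product omits the pair $\{k,k+1\}$. So~\eqref{eqn::Lr} gives the bound for $\sigma$.

For continuity, represent $\eta$ as the image of one fixed SLE curve under a M\"obius map that depends continuously on $\bth$. At a given $\bth$, the curve almost surely avoids $0$ and the other marked points. The integrand, including the condition that $0$ is on the left, is therefore almost surely continuous at $\bth$. By~\eqref{eqn::Lr}, it is uniformly integrable near $\bth$. Hence $\LZ_\sigma$ is continuous.
\end{proof}

\begin{lemma}\label{lem::realization}
Each $\sM^\sigma$ satisfies~\eqref{eqn::realization}.
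\end{lemma}

\begin{proof}
We argue by induction, the constant sequences being covered by Section~\ref{sec::preliminaries}. Let $k=k(\sigma)$ and $\gamma=\gamma^j_{[0,\tau]}$, and put $\tilde\eta=g_\gamma(\eta\setminus\gamma)$. The curve $\eta$ has $0$ on its left if and only if $\tilde\eta$ does.

Suppose first that $j=k$. Apply~\eqref{eqn::realization} for $\sQ$ to the first factor of~\eqref{eqn::insertion}. By the chain rule, $W_\eta(\hat\bth)=W_\gamma(\hat\bth)W_{\tilde\eta}(\hat\bth_\tau)$ and $\phi_\eta(\hat\bth)=\phi_{\tilde\eta}(\hat\bth_\tau)$. Moreover,
\[
\ee^{-\tb\tau}\phi_\tau'(\theta_{k+1})^{\fb}\,W_\gamma(\hat\bth)=N_\tau .
\]
This gives~\eqref{eqn::realization} for $\sM^\sigma$. The case $j=k+1$ is the same, by reversibility.

Suppose now that $j\notin\{k,k+1\}$. Given $\eta$, the time $\tau$ is, after reparameterization, a stopping time for $g_\eta(\gamma^j)$. Let $\tilde\gamma=g_\eta(\gamma)$, and let $\omega'$ be the image under $g_{\gamma\cup\eta}$ of the part of the configuration outside $\gamma\cup\eta$. By the induction hypothesis, the left side of~\eqref{eqn::realization} equals
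\begin{multline*}
\Big[\sQ^k_{\bth}(\ud\eta)\,g_\eta'(0)^{\tb}\phi_\eta'(\theta_j)^{\fb}\,\sP_{\phi_\eta(\theta_j)}(\ud\tilde\gamma)\Big]\\
\times g_{\gamma\cup\eta}'(0)^{-\lambda/\kappa}\prod_{\ell\ne j,k,k+1}\phi_{\gamma\cup\eta}'(\theta_\ell)^{\fb}\;\sM^{\hat\sigma}_{\phi_{\tilde\eta}(\hat\bth_\tau)}(\ud\omega').
\end{multline*}
Apply~\eqref{eqn::bp_radial} and then~\eqref{eqn::bp_chordal} to the bracket. The same factor $L(\gamma,\eta)$ appears in both formulas, so the bracket equals
\[
\sP_{\theta_j}(\ud\gamma)\,\phi_\gamma'(\theta_k)^{\fb}\phi_\gamma'(\theta_{k+1})^{\fb}\,g_{\tilde\eta}'(0)^{\tb}\phi_{\tilde\eta}'(\xi_\tau)^{\fb}\,\sQ^k_{\bth_\tau}(\ud\tilde\eta).
\]
This exchange of order is the commutation of two curves in the sense of~\cite{Dub07}. Since $g_{\gamma\cup\eta}=g_{\tilde\eta}\circ g_\gamma$, the derivative factors multiply to $N_\tau W_{\tilde\eta}(\hat\bth_\tau)$. Comparing with~\eqref{eqn::insertion} at $\bth_\tau$, we obtain the right side of~\eqref{eqn::realization}.
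\end{proof}

\begin{lemma}\label{lem::BPZ}
A continuous function $\LZ$ that has a $\lambda$-realization is smooth and solves~\eqref{eqn::BPZ}.
\end{lemma}

\begin{proof}
Fix $\bth$, $j$, and a small closed ball around $\bth$ contained in $\LX_n$. Let $\tau$ be the minimum of $t$ and the exit time of $(\bth_s)_{s\ge0}$ from this ball. If $T^j<\infty$, then $\gamma^j$ ends at a marked point, and $\bth_s$ approaches $\partial\LX_n$ as $s\uparrow T^j$. Hence $\tau<T^j$. Taking total masses in~\eqref{eqn::realization} gives
\[
\LZ(\bth)=\sE_{\theta_j}[N_\tau\LZ(\bth_\tau)].
\]
For smooth $\varphi$, It\^o's formula and~\eqref{eqn::Loewner} give
\[
\sE_{\theta_j}[N_\tau\varphi(\bth_\tau)]=\varphi(\bth)+t\,(\LD_j-\lambda/\kappa)\varphi(\bth)+o(t).
\]
So $(\LD_j-\lambda/\kappa)\varphi(\bth)\ge0$ if $\varphi$ touches $\LZ$ from above at $\bth$, and the reverse inequality holds if it touches from below. Summing over $j$, we see that $\LZ$ is a viscosity solution of $\sum_j(\LD_j-\lambda/\kappa)\LZ=0$. This equation has smooth coefficients, and its principal part is a multiple of the Laplacian. On small balls, the comparison principle~\cite{CIL92} identifies $\LZ$ with the classical solution having the same boundary values. Hence $\LZ$ is smooth, and taking $\varphi=\LZ$ gives~\eqref{eqn::BPZ}.
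\end{proof}

\subsection{Linear independence}

\begin{lemma}\label{lem::independent}
For each $m\in I_n$, the functions $\LZ_\sigma$, $\sigma\in\{\pm\}^m$, are linearly independent.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Suppose that $\sum_\sigma b_\sigma\LZ_\sigma=0$ is a nontrivial relation. The two functions $\Zrad{m}^{(\pm\mu_m)}$ are independent because $\mu_m>0$, so $b_\sigma\ne0$ for some nonconstant $\sigma$. Let $k$ be the smallest value of $k(\sigma)$ among such $\sigma$.

By~\eqref{eqn::realization}, for any $t\ge0$ and any measurable set $A$ of initial segments,
\[
\sum_\sigma b_\sigma\,\sM^\sigma_{\bth}\big(t<T^k,\ \gamma^k_{[0,t]}\in A\big)=\sE_{\theta_k}\Big[\one_A\,N_t\sum_\sigma b_\sigma\LZ_\sigma(\bth_t)\Big]=0 .
\]
These events are stable under intersection and generate the $\sigma$-field of $\gamma^k$. So the marginal of $\gamma^k$ under the finite signed measure $\sum_\sigma b_\sigma\sM^\sigma_{\bth}$ is zero.

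Restrict this marginal to the curves that end at $z_{k+1}$ and have $0$ on their left. By construction, every chord of $\sM^\sigma$ joins a $+$ point to a $-$ point and, oriented in this way, has $0$ on its left. So only sequences with $(\sigma_k,\sigma_{k+1})=(+,-)$ contribute. By the choice of $k$, those with $b_\sigma\ne0$ have $k(\sigma)=k$. Put $Y=\sum_{k(\sigma)=k}b_\sigma\LZ_{\hat\sigma}$. From~\eqref{eqn::insertion}, we conclude that for every $\bth$,
\[
Y(\phi_\eta(\hat\bth))=0\qquad\text{for $\sQ^k_{\bth}$-almost every }\eta .
\]

Fix $\hat\bth$ and let $\theta_{k+1}\downarrow\theta_k$. The diameter of the chordal SLE tends to zero in probability. A small chord has $0$ on its left, and $\phi_\eta(\hat\bth)$ is then close to $\hat\bth$. Since $Y$ is continuous, $Y\equiv0$. The map $\sigma\mapsto\hat\sigma$ is injective on $\{\sigma:k(\sigma)=k\}$. The induction hypothesis now gives $b_\sigma=0$ on this set, which contradicts the choice of $k$.
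\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop::basis}]
Lemmas~\ref{lem::finite}--\ref{lem::independent} give everything except the Ward identity. Rotating all the points rotates $\eta$, leaves $W_\eta$ unchanged, and shifts $\phi_\eta(\hat\bth)$ by the same angle. By~\eqref{eqn::mass}, $\LZ_\sigma$ therefore transforms under rotations as $\LZ_{\hat\sigma}$ does. The recursion ends with the function $1$ when $p=0$, and otherwise with $\Zrad{p}^{(\pm\mu_p)}$, whose Ward parameter is $\pm p\mu_p=\pm\nu_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::dimension}]
The dimension is $2^n$ by Lemma~\ref{lem::lower}. The functions in Proposition~\ref{prop::basis} therefore form a basis, and they have the required realizations.
\end{proof}

\end{document}
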